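\documentclass[aps,prd,showpacs,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\renewcommand{\d}{\mathrm{d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A sharp curvature bound for dark energy in Geometrothermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geometrothermodynamics measures the interaction in a fluid by the scalar curvature $R$ of its equilibrium manifold. Bravetti and Luongo obtained a dark energy fluid with $R=-2$ from a particular ansatz. We prove, with no ansatz or symmetry, that this value is extremal. Every stable fluid with negative pressure has $\inf R\le-2$, provided that $C_P/T$ stays bounded and the natural metric is complete as the volume tends to zero. A lower bound on $R$ also confines the high redshift decay of the pressure to a sharp range of powers, which at $R=-2$ reduces to $|P|=(1+z)^{-3+o(1)}$. Conversely, every stable and causal non-phantom history on a finite redshift range is realized with any constant $R\le-2$, by a fluid which is stable and causal in all its states. We also classify the stable barotropic dark fluids of constant curvature. They include an elementary fluid with $R=-2$ that reproduces the $\Lambda$CDM Hubble rate to any prescribed accuracy at all redshifts.
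\end{abstract}

\pacs{05.70.-a, 95.36.+x, 98.80.Jk}

\maketitle

\section{Introduction}

Geometrothermodynamics (GTD) assigns a metric to the equilibrium states of a system and interprets its scalar curvature $R$ as thermodynamic interaction \cite{Quevedo}. Its \emph{natural metric} is unchanged by total Legendre transformations and by the exchange of the energy and entropy representations \cite{conformal}. Cosmic fluids have been extracted from GTD in two ways. The first starts from extremal surfaces and has led to many extensions of the Chaplygin gas \cite{Aviles,Benaoum,KD}. The second requires the natural metric to have constant curvature. The generalized Chaplygin gas $P\propto-\rho^{-\alpha}$ \cite{GCG} passes this test, with $R=-(1+\alpha)^2/(2\alpha)$ \cite{applications}. Guti\'errez-Pi\~neres, L\'opez-Monsalvo and Nettel showed that every potential $f(\xi q_1^{1+\alpha}+\chi q_2^{1+\alpha})$, with $f$ arbitrary, has this same curvature \cite{GLN}. Bravetti and Luongo \cite{BL} found the dark energy fluid
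\be\label{BLfluid}
U=U_0\exp(c_1S+c_2V^2)\,,\qquad R=-2\,,\qquad w=-\frac{2c_2}{(1+z)^6}\,,
\ee
which mimics a cosmological constant at $z=0$ when $c_2=1/2$; see also the review \cite{LQ}. All of these are particular solutions. They leave open which curvatures a dark energy fluid can have, and what the curvature implies for the expansion.

In this work we answer both questions for \emph{regular} fluids, namely stable fluids with negative pressure which satisfy two conditions as $V\to0$. The class contains the fluid (\ref{BLfluid}) and the generalized Chaplygin gas. Our main result is that a regular fluid always has $\inf R\le-2$, whether or not its curvature is constant, and that the curvature controls the decay of the pressure at high redshift. Thus the value $R=-2$ in Eq.~(\ref{BLfluid}) is the largest possible, and the power $(1+z)^{-6}$ is forced by it. We then show that $R\le-2$ is the only condition needed to realize a stable and causal history on a finite redshift range. For this converse we invert the known family of Ref.~\cite{GLN} and prove that it preserves stability and causality. Finally, we solve the constant curvature condition completely for barotropic fluids. One of the solutions has the curvature of (\ref{BLfluid}), is causal, never becomes phantom, and stays close to $\Lambda$CDM throughout the expansion.

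The paper has the following plan. Section~\ref{secGTD} fixes the geometry and the class of fluids. Section~\ref{secFE} proves the bound, its converse and the classification. Section~\ref{secCosmo} gives the cosmological consequences, and Sec.~\ref{secLCDM} treats the $\Lambda$CDM limit. We conclude in Sec.~\ref{secEnd}.

\section{Geometrothermodynamics}\label{secGTD}

\subsection{The natural metric}

The phase manifold of a simple fluid has coordinates $(U,S,V,T,P)$ and contact form $\Theta=\d U-T\d S+P\d V$. A smooth fundamental equation $U(S,V)$ defines the equilibrium manifold, on which $\Theta$ vanishes. Write $p=-P=U_V$. The natural metric induced on this surface is \cite{conformal,BL}
\be\label{metric}
g=\frac{h}{Vp}\,,\qquad h=U_{SS}\,\d S^2+2U_{SV}\,\d S\,\d V+U_{VV}\,\d V^2\,.
\ee
Its Gaussian curvature is $R/2$. The inverse of $h$ has components $h^{SS}=(\partial S/\partial T)_P=C_P/T$ and $h^{VV}=V\kappa_T$, where $C_P$ is the heat capacity at constant pressure and $\kappa_T$ the isothermal compressibility. Hence
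\be\label{gradients}
|\nabla S|^2=Vp\,\frac{C_P}{T}\,,\qquad |\nabla\ln V|^2=p\,\kappa_T\,,\qquad g\big|_{S=\rm const}=\d\ln V\,\d\ln p\,.
\ee

We shall meet metrics of the form $g=\mu(\sigma)\,r(s)^2\d\sigma^2+\d s^2$ with $\mu>0$. Their curvature is $R=-2r_{ss}/r$. If $r_s\neq0$, it follows that $R$ is constant exactly when
\be\label{firstint}
r_s^2=C-\tfrac12R\,r^2
\ee
for some constant $C$. We also use the function
\be
W(\alpha)=\frac{(1+\alpha)^2}{4\alpha}=W(1/\alpha)\,,\qquad \alpha>0\,,
\ee
which decreases from $\infty$ to $1$ on $(0,1]$.

\subsection{Regular fluids and their histories}

Let $U$ be defined for $S$ in an open interval and $0<V<V_0\le\infty$. A \emph{strip} is a subset $J\times(0,V']$ of this domain, with $J$ a compact interval of positive length. We call the fluid \emph{regular} if it satisfies three conditions.
\begin{itemize}
\item[(A1)] $T>0$, $P<0$, and $h$ is positive definite (thermodynamic stability).
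\item[(A2)] $C_P/T$ is bounded on each strip.
\item[(A3)] In each strip, every curve on which $\inf V=0$ has infinite length.
\end{itemize}
By Eq.~(\ref{gradients}), condition (A3) holds whenever $|P|\kappa_T$ is bounded on each strip. The fluid (\ref{BLfluid}), with positive constants, is regular. Indeed, $C_P/T=(1+2c_2V^2)/(c_1^2U)$ and
\be\label{BLmetric}
g=\frac{1}{V^2}\left[\frac{(\d\ln U)^2}{2c_2}+\d V^2\right],
\ee
which is the complete hyperbolic plane.

An adiabatic expansion follows a curve $S=S_0$, and we call $u(V)=U(S_0,V)$ its \emph{history}. The density $\rho$, the barotropic factor $w=P/\rho$ and the adiabatic sound speed are given by
\be\label{history}
\rho=\frac uV\,,\qquad |w|=\frac{Vu'}{u}\,,\qquad c_s^2=\frac{V^2u''}{u-Vu'}\,.
\ee
A smooth history is \emph{admissible} if $\rho>0$, $-1<w<0$ and $0<c_s^2<1$, that is, if
\be\label{admissible}
u'>0\,,\qquad 0<V^2u''<u-Vu'\,.
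\ee
We define the running Chaplygin index $\gamma=c_s^2/|w|=-\d\ln p/\d\ln\rho$. Then Eq.~(\ref{history}) gives
\be\label{logistic}
\frac{\d\ln u}{\d\ln V}=|w|\,,\qquad \frac{\d|w|}{\d\ln V}=(1+\gamma)\,|w|\,(1-|w|)\,.
\ee

\section{Dark energy fundamental equations from GTD}\label{secFE}

\subsection{The curvature bound}\label{secBound}

Consider a regular fluid with $R\ge-2k^2$ on a strip $J\times(0,V']$, where $k>0$. The idea is that stability forces the area of the strip to grow at least exponentially with distance, while the curvature limits the rate of growth. The comparison takes four steps.

\emph{Step 1: adiabats.} Fix $S_0$ in the interior of $J$, and $\delta>0$ with $J_3\subset J$, where $J_m=[S_0-m\delta,S_0+m\delta]$. Let $C_P/T\le c$ on the strip. Since $U_{VV}>0$, the function $p$ increases with $V$, so $Vp\to0$ uniformly on $J_3$ as $V\to0$. Choose $V_1<V'$ such that $c\,Vp\le\delta^2$ on the segment $\Gamma=J_3\times\{V_1\}$. On $D=J_3\times(0,V_1]$ define the non-negative functions
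\be
X=\ln\frac{V_1}{V}\,,\qquad Y=\ln\frac{p(S,V_1)}{p(S,V)}\,.
\ee
Let $\ell$ be the length of the adiabat from $(S,V)$ to $\Gamma$. Let $d$ be the distance to the boundary $\partial D$, which consists of $\Gamma$ and the two sides $S=S_0\pm3\delta$. Equation~(\ref{gradients}) and the Cauchy--Schwarz inequality give
\be\label{lengths}
d\le\ell=\int\sqrt{\d X\,\d Y}\le\sqrt{XY}\le\frac{X+Y}{2}\,.
\ee
Moreover $Vp=V_1\,p(S,V_1)\,e^{-(X+Y)}$, so
\be\label{gradS}
|\nabla S|\le\delta\,e^{-(X+Y)/2}\le\delta\,e^{-d}\,.
\ee

\emph{Step 2: shortest paths end on $\Gamma$.} By (A3), a curve of finite length in $D$ stays in a compact set. Hence $D$ is a complete, locally compact length space. In such a space closed balls are compact and any two points are joined by a shortest path \cite{BBI}. Each point $q$ of $D_1=J_1\times(0,V_1)$ is therefore joined to $\partial D$ by a path of length $d(q)$. This path meets $\partial D$ only at its endpoint, so it is a geodesic.

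Let $\lambda$ be its arc length measured from $\partial D$. Then $d=\lambda$ along the path, and by Eq.~(\ref{gradS}) the entropy changes by at most $\delta\int_0^\infty e^{-\lambda}\d\lambda=\delta$. The endpoint thus has $S\in J_2$ and lies in the interior of $\Gamma$. Being shortest, the geodesic is normal to $\Gamma$ and has no focal point before $q$.

\emph{Step 3: upper bound on the area.} We use the comparison argument of Heintze and Karcher \cite{HK}. The Jacobian $\psi(\lambda)$ of the normal exponential map of $\Gamma$ satisfies $\psi''=-\frac12R\,\psi$, with $\psi(0)=1$ and $\psi'(0)\le b$. Here $b$ is the maximum modulus of the geodesic curvature of the compact curve $\Gamma$. Before the first focal point $\psi>0$, so
\be
(\psi'+k\psi)'\le k\,(\psi'+k\psi)\,.
\ee
Integrating twice gives $\psi\le C_1e^{k\lambda}$, with $C_1$ depending only on $b$ and $k$. By Step 2, the minimizing normal geodesics cover $D_1$. If $|\Gamma|$ is the length of $\Gamma$, then for every $k'>k$
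\be\label{upper}
\int_{D_1}e^{-k'd}\,\d A\le C_1|\Gamma|\int_0^\infty e^{(k-k')\lambda}\,\d\lambda<\infty\,.
\ee

\emph{Step 4: lower bound on the area.} The area element is $\d A=\d S\,\d\ell/|\nabla S|$, and $\ell$ runs over $(0,\infty)$ on each adiabat by (A3). Inserting Eq.~(\ref{gradS}) and $d\le\ell$ into Eq.~(\ref{upper}), we obtain
\be
\int_{J_1}I(S)\,\d S<\infty\,,\qquad I(S)=\int_0^\infty e^{(X+Y)/2-k'\ell}\,\d\ell\,.
\ee
So $I(S)$ is finite for almost every $S\in J_1$. Since $X+Y$ increases with $\ell$, the tail of the integral gives $k'I(S)\ge e^{(X+Y)/2-k'\ell}$ at each point of the adiabat. By Eq.~(\ref{lengths}),
\be\label{key}
\frac{X+Y}{2}\le k'\sqrt{XY}+\ln\big(k'I(S)\big)\,.
\ee
Divide by $X$ and let $V\to0$. The ratio $Y/X$ stays bounded, and each of its limit points $\nu$ obeys $1+\nu\le2k'\sqrt\nu$. This means that $\nu>0$ and $W(\nu)\le k'^2$. The limit points of $Y/X$ are those of $\ln|P|/\ln V$. We now let $k'$ decrease to $k$ along a sequence and cover the interior of $J$ by countably many intervals $J_1$. Since $W\ge1$, we have proved the following.

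\medskip\noindent\textbf{Result 1.} \emph{A regular fluid has $\inf R\le-2$ on every strip. If $R\ge-2W(\alpha)$ on a strip $J\times(0,V']$, with $0<\alpha\le1$, then for almost every $S\in J$}
\be\label{window}
\alpha\le\liminf_{V\to0}\frac{\ln|P|}{\ln V}\le\limsup_{V\to0}\frac{\ln|P|}{\ln V}\le\frac1\alpha\,.
\ee

Condition (A2) cannot be omitted. The fluid $U=V^3/|S|$ with $S<0$ satisfies (A1) and (A3), but $C_P/T=2|S|^3/V^3$ is unbounded. Its metric is $\frac23\d\sigma^2-2\,\d\sigma\,\d x+2\,\d x^2$, with $\sigma=\ln|S|$ and $x=\ln V$, and it is flat.

\subsection{Realizing a prescribed history}\label{secRealize}

For the converse we use the family of Ref.~\cite{GLN}, written for $S,V>0$ as
\be\label{family}
U=F(N)\,,\qquad N=\left(S^{1+\alpha}+V^{1+\alpha}\right)^{1/(1+\alpha)},
\ee
with $\alpha>0$ and $F',F''>0$ on $(0,\infty)$. Put $\theta=(V/N)^{1+\alpha}\in(0,1)$ and $\tau=\ln(V/S)$. Then $VN_V=\theta N$, $\d\theta=(1+\alpha)\theta(1-\theta)\d\tau$, and the Hessian of $N$ is $\alpha N\theta(1-\theta)\d\tau^2$. Therefore
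\be\label{familymetric}
h=F''\d N^2+\alpha NF'\theta(1-\theta)\,\d\tau^2\,,\qquad
g=\frac{F''}{NF'}\,\frac{\d N^2}{\theta}+\alpha(1-\theta)\,\d\tau^2\,.
\ee
With $r=\theta^{-1/2}$ and $\d s^2=\alpha(1-\theta)\d\tau^2$ we get $r_s^2=W(\alpha)(r^2-1)$. Equation~(\ref{firstint}) then gives $R=-2W(\alpha)$, the value found in Ref.~\cite{GLN}.

These fluids are regular. Condition (A1) follows from Eq.~(\ref{familymetric}), together with $T=F'(S/N)^\alpha$ and $p=F'(V/N)^\alpha$. Since $\d\ln S=\d\ln N-\theta\,\d\tau$,
\be
\frac{C_P}{T}=S^2\left[\frac{1}{N^2F''}+\frac{\theta}{\alpha(1-\theta)NF'}\right].
\ee
As $V\to0$ in a strip we have $N\to S$, $\theta\to0$ and $\tau\to-\infty$ uniformly, which gives (A2) and (A3). Also $\ln|P|/\ln V\to\alpha$. Because $\alpha$ and $1/\alpha$ give the same curvature, both ends of the range (\ref{window}) are attained.

Now let $\alpha\le1$, and suppose that $F$ itself satisfies the inequalities (\ref{admissible}) on $(0,\infty)$. Then at every state
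\be\label{inherit}
V^2U_{VV}=\theta^2N^2F''+\alpha\theta(1-\theta)NF'<(F-NF')+(1-\theta)NF'=U-VU_V\,.
\ee
Thus every adiabat of the fluid is admissible.

It remains to fit a given admissible history $u$ on a compact interval of positive volumes. For $S_0>0$, define $F$ on the corresponding interval of $N$ by
\be
F(N)=u\!\left(\big(N^{1+\alpha}-S_0^{1+\alpha}\big)^{1/(1+\alpha)}\right).
\ee
As $S_0\to0$, the inner function tends to the identity together with its derivatives. The inequalities (\ref{admissible}) are strict, so $F$ satisfies them when $S_0$ is small.

To extend $F$ to $(0,\infty)$, regard it as a history with index $\gamma>0$. Continue $\gamma$ smoothly, interpolate it to the value $1$ over a short interval at each end, and integrate Eq.~(\ref{logistic}). That equation preserves $0<|w|<1$ for all volumes. The condition $\gamma|w|<1$ holds by continuity on sufficiently short interpolation intervals, and it is automatic where $\gamma=1$. The extension is therefore admissible, and $U(S_0,V)=u(V)$ on the given interval. Finally, $-2W(\alpha)$ takes every value in $(-\infty,-2]$ for $0<\alpha\le1$. Combining this with Result 1, we obtain an exact criterion.

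\medskip\noindent\textbf{Result 2.} \emph{An admissible history on a compact interval of positive volumes belongs to a regular fluid of constant curvature $R$ if and only if $R\le-2$. The fluid can be chosen so that it is defined for all $S,V>0$ and has $-1<w<0$ and $0<c_s^2<1$ in every state.}
\medskip

If $u$ is admissible for all $V>0$, the choice $F=u$ realizes the whole of it as the boundary adiabat $S=0$, on which $T=0$.

The same family shows that ``almost every'' is needed in Result 1. The fluid $U=2+2S+(S^2+V^2)^{3/4}$ with $|S|<1$ has $R=-2$, since the affine terms do not affect $g$. The eigenvalues of $h$ are $\frac34N^{-1/2}$ and $\frac32N^{-1/2}$, and $g\ge(\d S^2+\d V^2)/(2V^2)$, so the fluid is regular. Yet $|P|=\frac32V^{1/2}$ on the adiabat $S=0$.

\subsection{Barotropic fluids}\label{secBaro}

Let $P=P(\rho)$ with $-1<w<0$, and define $n(\rho)$ by $\d n/n=\d\rho/(\rho+P)$. The product $nV$ is constant on adiabats. The general fundamental equation is therefore
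\be
U=V\rho(n)\,,\qquad n=B(S)/V\,,
\ee
with $B>0$ and $n\rho'=\rho+P$. Differentiating, we find $T=\rho'B'$ and $h=\rho'B''\d S^2+V\rho''\d n^2$. Condition (A1) thus means $B',B''>0$ and $c_s^2=n\rho''/\rho'>0$. The metric becomes
\be\label{barometric}
g=\frac{B''}{B}\,r^2\,\d S^2+\d s^2\,,\qquad r^2=\frac{\rho+P}{|P|}\,,\qquad
\d s^2=\frac{\gamma\,\d\rho^2}{\rho(\rho+P)}\,.
\ee
Since $1+r^2=1/|w|$, we have $2r\,\d r=(1+r^2)(1+\gamma)\,\d\ln\rho$, and so $r_s^2=(1+r^2)W(\gamma)$. By Eq.~(\ref{firstint}), the curvature is constant exactly when
\be\label{affine}
W(\gamma)=-\tfrac12R\,(1-|w|)+C\,|w|
\ee
for some constant $C$.

Suppose that the fluid covers the whole range $-1<w<0$, from dust to vacuum energy. The limits $|w|\to0$ and $|w|\to1$ give $-R/2\ge1$ and $C\ge1$. We can then write $-R/2=W(\alpha)$ and $C=W(\epsilon)$ with $\alpha,\epsilon\in(0,1]$. If $\alpha=\epsilon=1$, then $\gamma\equiv1$. Otherwise the right side of Eq.~(\ref{affine}) exceeds $1$, and $\gamma$ stays on one side of $1$.

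The branch $\gamma>1$ is acausal near $w=-1$. For $\epsilon<1$ it has $c_s^2\to1/\epsilon$. For $\epsilon=1$ it has $\gamma-1$ of order $\sqrt{1-|w|}$, so again $c_s^2=\gamma|w|>1$.

On the branch $\gamma\le1$ we have $c_s^2<1$, and $\gamma$ runs from $\alpha$ at early times to $\epsilon$ at late times. The case $\alpha=\epsilon$ is the generalized Chaplygin gas. For $\alpha\ne\epsilon$, Eq.~(\ref{affine}) and $\d\ln|w|=-(1+\gamma)\,\d\ln\rho$ give
\be
\d\ln\rho=\frac{(1-\gamma)\,\d\gamma}{\gamma(\gamma-\alpha)(\gamma-1/\alpha)}\,.
\ee
Integration yields the equation of state in parametric form,
\be\label{twoindex}
\rho=\frac{\rho_*\,\gamma}{|\gamma-\alpha|^{1/(1+\alpha)}\,(1/\alpha-\gamma)^{\alpha/(1+\alpha)}}\,,\qquad
P=-\rho\,\frac{W(\gamma)-W(\alpha)}{W(\epsilon)-W(\alpha)}\,,
\ee
where $\gamma$ lies between $\alpha$ and $\epsilon$, and $\rho_*>0$ is a constant.

These fluids are regular as well. By Eq.~(\ref{logistic}), $V$ covers $(0,\infty)$, and $r\to\infty$ as $V\to0$. Then $\d s=\d r/\sqrt{C+W(\alpha)r^2}$ gives (A3). Equations~(\ref{gradients}) and (\ref{barometric}) give $C_P/T=B/[B''V(\rho+P)]$. The enthalpy $V(\rho+P)$ is positive and decreases with $V$, so (A2) holds.

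\medskip\noindent\textbf{Result 3.} \emph{A stable barotropic fluid with $-1<w<0$ has constant curvature if and only if it obeys Eq.~(\ref{affine}). The causal solutions covering the whole range $-1<w<0$ are the generalized Chaplygin gases with $0<\alpha\le1$ and the fluids (\ref{twoindex}) with $\alpha\neq\epsilon$ in $(0,1]$. They are regular, with $R=-2W(\alpha)$ and late time sound speed $c_s^2=\epsilon$.}
\medskip

The curvature thus fixes only the early index. In the generalized Chaplygin gas it is also tied to the late time sound speed, whereas in Eq.~(\ref{twoindex}) the two are independent.

\section{Consequences in cosmology}\label{secCosmo}

We take a spatially flat Friedmann--Robertson--Walker universe in units $8\pi G/3=1$, with $V=(1+z)^{-3}$ and constant entropy. Then $H^2$ is the sum of $\rho$ and the densities of any other, separately conserved, components. The fluid may represent the dark energy alone or the whole dark sector.

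By Result 2, constant curvature puts no restriction on an admissible history over a finite redshift range. Background data on such a range cannot test the hypothesis unless further assumptions are made.

The restriction appears as $z\to\infty$. For a regular fluid with $R\ge-2W(\alpha)$, Result 1 gives
\be
(1+z)^{-3/\alpha+o(1)}\le|P|\le(1+z)^{-3\alpha+o(1)}
\ee
on almost every adiabat. If $R=-2$ and $U$ tends to a positive limit as $V\to0$, then
\be
|P|=(1+z)^{-3+o(1)}\,,\qquad |w|=(1+z)^{-6+o(1)}\,.
\ee
In Ref.~\cite{BL} this law followed from the ansatz $P\propto-VU$. We see that it holds for every such fluid. At the other extreme, suppose that the pressure decays more slowly than every power of $1+z$ on a set of adiabats of positive measure, as it would for a cosmological constant. A regular fluid of this kind has curvature unbounded below.

\subsection{Energy conditions and adiabatic speed of sound}

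The fluids of Results 2 and 3 have $\rho>|P|$ and $0<c_s^2<1$ in every state. They satisfy the null, weak and dominant energy conditions for all $z>-1$.

The fluid (\ref{BLfluid}) behaves differently. Equation~(\ref{history}) gives it the sound speed
\be
c_s^2=\frac{|w|(1+|w|)}{1-|w|}\,,
\ee
which exceeds $1$ for $\sqrt2-1<|w|<1$. For $c_2=1/2$ this is the range $0<z<0.158$. (The sound speed in Ref.~\cite{BL} is computed with the dust included in the density.) For $z<0$ the fluid is phantom.

The phantom phase has a geometric cause. Let a fluid obeying (A1) have $\rho+P\ge0$ on an adiabat for all $V\ge V_1$. The enthalpy $U-VU_V$ has derivative $-VU_{VV}$, and $p$ increases with $V$. The length $\ell_+$ of the future part of the adiabat therefore satisfies
\be
\ell_+^2=\left(\int_{V_1}^\infty\sqrt{\frac{U_{VV}}{Vp}}\,\d V\right)^{2}
\le\int_{V_1}^\infty VU_{VV}\,\d V\int_{V_1}^\infty\frac{\d V}{V^2p}
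\le\frac{\rho+P}{|P|}\bigg|_{V_1}.
\ee
The future is at finite distance. Hence, if the equilibrium manifold is complete, as (\ref{BLmetric}) is, the null energy condition fails on every adiabat that extends to $V=\infty$. This is why (A3) asks for completeness only towards the past.

\section{Reproducing the $\Lambda$CDM model at all redshifts}\label{secLCDM}

Set $\alpha=1$ in Eq.~(\ref{twoindex}), so that $\gamma=\rho/(\rho+\rho_*)$. Calling $\Lambda$ the density at which $w=-1$, we obtain
\be\label{eos}
P=-\frac{\Lambda^2}{\epsilon\rho+(1-\epsilon)\Lambda}\,,\qquad \rho>\Lambda\,,\quad 0<\epsilon\le1\,.
\ee
With $B\propto e^{S/(1+\epsilon)}$, the fundamental equation is
\be\label{model}
S=\ln(U-\Lambda V)+\epsilon\ln(\epsilon U+\Lambda V)\,.
\ee
Sums of logarithms of this type occur among the general entropies of Ref.~\cite{KD}, which works with a different GTD metric. The value $\epsilon=1$ gives the Chaplygin gas, and the limit $\epsilon\to0$ gives the constant pressure dark fluid of Ref.~\cite{Aviles}.

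The curvature can be checked directly. With $e^{2\chi}=(\epsilon U+\Lambda V)/[\epsilon(U-\Lambda V)]$, the natural metric of Eq.~(\ref{model}) is
\be
g=\frac{1}{\sinh^2\chi}\left(\d\chi^2+\frac{\d S^2}{4\epsilon}\right),
\ee
so $R=-2$ for every $\epsilon$. Equation~(\ref{eos}) gives $c_s^2=\epsilon P^2/\Lambda^2<\epsilon$.

To compare with $\Lambda$CDM, put $y=\rho/\Lambda-1>0$ and $L=1+1/\epsilon$. On an adiabat, Eq.~(\ref{model}) says that $y\,(y+L)^\epsilon V^{1+\epsilon}$ is constant. Equivalently,
\be
y\left(1+\frac Ly\right)^{1/L}=\frac{M}{\Lambda V}\,,\qquad M=\lim_{V\to0}U\,,
\ee
where $M$ takes every positive value as $S$ varies. The $\Lambda$CDM density with the same early and late limits is $\bar\rho=\Lambda+M/V$. Hence
\be
\frac{\bar\rho}{\rho}=\frac{1+y\,(1+L/y)^{1/L}}{1+y}\ge1\,.
\ee
Since $L>1$, Bernoulli's inequality gives
\be
y\left(1+\frac Ly\right)^{1/L}\le L^{1/L}\,y\left(1+\frac1y\right)^{1/L}\le L^{1/L}\left(y+\frac1L\right).
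\ee
It follows that $\bar\rho/\rho\le L^{1/L}(1+1/L)$. Adding the same baryons and radiation to both densities only brings the ratio closer to $1$.

\medskip\noindent\textbf{Result 4.} \emph{The fluid (\ref{model}) is regular, has $R=-2$, and obeys $-1<w<0$ and $0<c_s^2<\epsilon$. On every adiabat and for every $z>-1$,}
\be\label{uniform}
0\le\ln\frac{H_{\Lambda\rm CDM}(z)}{H(z)}\le\frac{1+\ln L}{2L}\,,\qquad L=1+\frac1\epsilon\,.
\ee

For $\epsilon=10^{-3}$ the two Hubble rates differ by less than $0.4\%$ at all times. The generalized Chaplygin gas approaches $\Lambda$CDM on all its adiabats only as $\alpha\to0$, where $R\to-\infty$. Here the curvature stays at its extremal value. There is no conflict with Result 1, because the decay $|P|\propto V$ sets in at $\rho\sim\Lambda/\epsilon$, where the pressure is already negligible.

The agreement extends to the jerk parameter. For the fluid together with dust, the Friedmann equations give $j=1+\frac92c_s^2(\rho+P)/H^2$. Thus $1<j<1+\frac92\epsilon$ at all redshifts, while $\Lambda$CDM has $j=1$. By comparison, the fluid (\ref{BLfluid}) with $c_2=1/2$ and $\Omega_m=0.25$ has $j=7.75$ today \cite{BL}.

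\section{Conclusion and perspectives}\label{secEnd}

We have determined which constant curvatures a regular dark energy fluid can have. They are exactly the values $R\le-2$, and each is compatible with every admissible history on a finite redshift range. The curvature constrains the distant past instead, through the sharp range (\ref{window}). This explains both the curvature and the redshift dependence of the Bravetti--Luongo fluid. Its superluminal and phantom phases are not required by $R=-2$: the fluid (\ref{model}) avoids them and follows $\Lambda$CDM with the uniform error (\ref{uniform}).

The results concern the natural metric for two degrees of freedom. We have shown that (A2) cannot be dropped from Result 1, but we do not know whether (A3) can. We have made no fit to data. If the fluid (\ref{model}) is to supply the dark matter as well, structure formation will require a very small $\epsilon$, as it does for other unified fluids \cite{Sandvik}. Working out that constraint is a natural next step.

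\end{document}
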